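\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}[thm]{Algorithm}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Seg}{Seg}
\DeclareMathOperator{\divisor}{div}
\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}

\title[A short recursion for spin stratum classes]{A short recursion for the classes of spin components of strata of differentials}
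\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Wong's theorem that the classes of the spin components of strata of abelian differentials in $\Mbar_{g,n}$ are recursively computable. The recursion holds in the Chow ring and returns tautological classes, so it also recovers, for abelian differentials, the strengthening due to Holmes, Politopoulos and Sauvaget. It combines one Chern class computation on the moduli space of spin curves with two standard divisor relations on the space of multi-scale differentials. Neither the cohomology of mapping class groups nor double ramification cycles are used.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mu=(m_1,\dots,m_n)\in\ZZ^n$ have sum $2g-2$, and let $\mathcal H_g(\mu)\subset\mathcal M_{g,n}$ be the \emph{stratum} of pointed curves on which $\sum m_ip_i$ is a canonical divisor. The class of its closure $\Hbar_g(\mu)\subset\Mbar_{g,n}$ is tautological. It can be computed by the recursion of \cite{Sau19}, or from double ramification cycles (\cite{FP18}, \cite{HS21}, \cite{BHPSS23}).

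Suppose that $\mu$ is of \emph{even type}, meaning that every $m_i$ is even. Then $L=\cO(\sum\frac{m_i}{2}p_i)$ is a theta characteristic, and the \emph{sign} $(-1)^{h^0(L)}$ splits the stratum into two parts $\mathcal H_g(\mu)^\pm$. By \cite{Joh80}, this sign records the spin parity used in the classification of connected components (\cite{KZ03}, \cite{Boi15}). The sum of the classes of the two parts being known, what remains is the \emph{spin stratum class}
\[
[\Hbar_g(\mu)]^{\spin}=[\Hbar_g(\mu)^+]-[\Hbar_g(\mu)^-].
\]

Wong proved that these classes are recursively computable in cohomology \cite[Theorem~1.4]{Won22}. That recursion recovers a class from its pullbacks to the boundary. It needs a sharper form of an injectivity theorem of \cite{AC98}, obtained from a new vanishing theorem for mapping class groups, and it passes through auxiliary strata with paired simple poles. Later, Holmes, Politopoulos and Sauvaget showed that the classes are tautological and computable in the Chow ring \cite[Theorem~1.1]{HPS25}. They adapt \cite{Sau19} to holomorphic strata of even type. For meromorphic strata they prove the spin double ramification formula conjectured in \cite{CSS21}, relying on \cite{BHPSS23}. In this text we show that one divisor relation handles the holomorphic and the meromorphic strata together.

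\subsection{Outline of the strategy}
We complete an even vector $\mu$ of sum at most $2g-2$ by double zeros, and then forget these zeros. This gives a class $H_g(\mu)$ on $\Mbar_{g,n}$. Inserting all powers of the tautological line bundle gives a mixed-degree class $S_g(\mu)$. Let $e_i$ be the standard basis of $\ZZ^n$. Up to explicit terms from smaller moduli spaces, we argue as follows.
\begin{itemize}
\item The cone of sections of $L(p_1)$ over the moduli space of spin curves has the expected dimension. So a Chern class computes $S_g(0)+S_g(-2e_1)$.
\item Letting double zeros collide with $p_1$ leads from both $S_g(0)$ and $S_g(-2e_1)$ to $S_g(2e_1)$. This is a second linear equation, and the two equations determine $S_g(0)$. Further collisions give all holomorphic strata.
\item Subtracting the collision relation at a pole from the one at a zero eliminates the tautological line bundle. The resulting identity lowers the orders of the zero and of the pole. It reduces meromorphic strata to holomorphic ones, and it replaces the whole theory of double ramification cycles.
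\end{itemize}

\subsection{Main results}
We call a family of classes \emph{computable} if an algorithm writes each of them as a $\QQ$-linear combination of clutching pushforwards of monomials in $\psi$- and $\kappa$-classes. Computability is preserved by products and by pushforward and pullback along clutching maps \cite[Appendix~A]{GP03}. The $\lambda$-classes are computable \cite{Mum83}.

\begin{thm}\label{thm:main}
For all $g$ and all signatures $\mu$ of even type, holomorphic or meromorphic, the classes $[\Hbar_g(\mu)]^{\spin}\in\CH^*(\Mbar_{g,n})_\QQ$ are computed by the finite recursion of Algorithm~\ref{alg:main}. In particular they are tautological, and their images in $\mathrm H^*(\Mbar_{g,n};\QQ)$ are recursively computable.
\end{thm}

The recursion needs no basis of cohomology and no knowledge of tautological relations. It never meets a simple pole, but the auxiliary classes of \cite{Won22} follow from it. Their sign is that of the differential obtained by gluing the half-infinite cylinders of paired poles.

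\begin{cor}\label{cor:simple}
Let $\mu$ be an even vector of sum $2g-2+2t$. Consider the differentials of type $(\mu,-1^{2t})$ whose simple poles form $t$ prescribed pairs with opposite residues. The spin class of the closure of this locus in $\Mbar_{g,n+2t}$ is computable.
\end{cor}

\subsection{Relation to earlier work}
The statement of Theorem~\ref{thm:main} is due to \cite{Won22} and \cite{HPS25}; our contribution is the shorter proof. The closest work is \cite{HPS25}. From it we take the plan of starting with cones of sections of spin structures and raising orders in steps of two, which is Proposition~\ref{prop:collide}(a) and is modelled on \cite{Sau19}. Proposition~\ref{prop:tree} is a one-pole variant of their tree formula \cite[Theorem~1.10]{HPS25}. Lemma~\ref{lm:chiodo} is known from \cite{GKL21}. Proposition~\ref{prop:prong} is essentially \cite[Corollary~1.3]{Won22}, and the removal of residue conditions follows \cite{Sau19}, \cite{CMZ22} and \cite{Won22}. We prove all of these statements below; no result of \cite{Won22} or \cite{HPS25} is assumed.

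The main savings come from parts (b) and (c) of Proposition~\ref{prop:collide}. Part (c) is analogous to the formulas for differences of $\psi$-classes in \cite{BSSZ15} and \cite{CSS21}. We do not reprove the other results of \cite{HPS25}, namely the spin double ramification formula and the extension to $k$-differentials.

\section{Background}

We work over $\mathbb C$ with rational Chow groups. If the components of $Y$ carry signs, then $[Y]^{\spin}$ is the fundamental cycle weighted by these signs. The clutching map of a stable graph $\Gamma$ is $\zeta_\Gamma$, the Hodge bundle is $\EE$, and $\Lambda(x)=\sum_j\lambda_jx^j$.

\subsection{Spin curves}
Let $\epsilon\colon\cS\to\Mbar_{g,n}$ be the moduli stack of stable spin curves (\cite{Cor89}, \cite{AJ03}). It is smooth and proper. A point is a stable curve $C$ with a $\ZZ/2$-orbifold structure at some nodes, together with a square root $L$ of $\omega_C$ on which the orbifold groups act nontrivially. We call the other nodes \emph{ordinary}. We write $\pi$ for the universal curve and use three standard facts.
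\begin{itemize}
\item[(S1)] The sign $(-1)^{h^0(L)}$ is locally constant. A smooth curve has $2^{g-1}(2^g\pm1)$ theta characteristics of sign $\pm1$, each with two automorphisms. Thus $\epsilon_*[\cS]^{\spin}=2^{g-1}$.
\item[(S2)] Near an orbifold node the universal curve is $[\{uv=\tau\}/\pm1]$, where $\tau$ is a coordinate on $\cS$. The sections of $L$ there are the odd functions of $(u,v)$ times $\sqrt{du/u}$. Separating nodes are orbifold nodes. If all nodes are orbifold nodes, then the spin curve is given by theta characteristics $L_v$ on the normalised components, $H^0(L)=\bigoplus H^0(L_v)$, and the automorphisms over $C$ are the sign changes of the $L_v$.
\item[(S3)] Negating the gluing of $L$ at an ordinary node reverses the sign.
\end{itemize}
We recall the reason for (S3). Normalise the node, with preimages $q,q'$, and let $\tilde L$ be the pullback of $L$. By Riemann--Roch and Serre duality, the image of $H^0(\tilde L)$ in $\tilde L_q\oplus\tilde L_{q'}$ is a line. By the residue theorem for squares of sections, this line is the graph of one of the two gluings. So the two values of $h^0$ differ by one.

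\subsection{Generalised strata and multi-scale differentials}
With its natural scheme structure, the unprojectivised stratum of differentials with $n$ marked points is smooth. It has dimension $2g-1+n$ in the holomorphic case and $2g-2+n$ otherwise. The residues at all poles but one are part of a system of period coordinates (\cite{Pol06}, \cite{Sch18}, \cite{BCGGM19}).

A \emph{generalised stratum} is obtained from a product of strata by imposing \emph{residue conditions} and dividing by one overall scaling. Each condition says that the residues at some set of poles add up to zero. We denote its compactification by multi-scale differentials by $B$, and the map to the product of moduli spaces of stable curves by $p$. The top-level differential spans a line bundle $\cO(-1)$ on $B$, and $\xi=c_1(\cO(-1))$. We use the following facts from \cite{BCGGM} and \cite[Sections~4 and~8]{CMZ22}. None of them involves parity.
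\begin{itemize}
\item[(M1)] The stack $B$ is smooth and proper with normal crossing boundary. A horizontal boundary divisor is cut out by the smoothing parameter of a node with simple poles. The other boundary divisors $D_\Delta$ are indexed by a finite set $\LG_1(B)$ of two-level graphs without horizontal edges, which can be listed \cite{CMZ20}. At the upper and lower end of an edge $e$ the differentials have orders $\kappa_e-1$ and $-\kappa_e-1$, with $\kappa_e\ge1$. Let $\ell_\Delta$ be the least common multiple of the $\kappa_e$. The smoothing parameter of $e$ vanishes to order $\ell_\Delta/\kappa_e$ along $D_\Delta$.

\item[(M2)] The levels of $\Delta$ define generalised strata $B^\top$ and $B^\bot$. If $B$ has no residue conditions, then $B^\top$ has none, and $B^\bot$ has one for each top vertex without poles: the residues at the lower ends of its edges add up to zero. The stacks $D_\Delta$ and $B^\top\times B^\bot$ have a common finite cover, on which $\xi$ agrees with the class $\xi$ of $B^\top$.

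\item[(M3)] Fix general differentials $\eta^\top,\eta^\bot$ on the levels. Choose coordinates $x_e,y_e$ at the ends of each edge in which the leading terms are $x_e^{\kappa_e}dx_e/x_e$ and $-y_e^{-\kappa_e}dy_e/y_e$. A \emph{prong-matching} is then a tuple $(\rho_e)$ with $\rho_e^{\kappa_e}=1$. It gives a family $\omega_t$ in $B$ with nodes smoothed as $x_ey_e=\rho_et^{\ell_\Delta/\kappa_e}$, such that $\omega_t\to\eta^\top$ on the top level and $t^{-\ell_\Delta}\omega_t\to\eta^\bot$ on the bottom level. Prong-matchings fall into equivalence classes of $\ell_\Delta$ elements. Generically, these classes form a cover of $B^\top\times B^\bot$ whose quotient by $\Aut(\Delta)$ is $D_\Delta$.

\item[(M4)] For a leg $i$ of order $m_i$ we have
\begin{equation}\label{eq:xi}
(m_i+1)\psi_i-\xi=\sum_{\Delta\,:\ i\text{ on the bottom level}}\ell_\Delta[D_\Delta].
\end{equation}
If $B\subset B'$ is defined by one more residue condition, independent of the others and of the residue theorem, then in $\CH^1(B')$ we have
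\begin{equation}\label{eq:res}
[B]=-\xi-\sum_\Delta\ell_\Delta[D_\Delta].
\end{equation}
This sum is over the $\Delta\in\LG_1(B')$ for which the new condition imposes nothing new on the top level.
\end{itemize}

We say that $B$ is of even type if all its legs have even order. The sign of a differential on a disconnected curve is the product of the signs of its components. As $B$ is smooth, the sign extends to a locally constant function on $B$. Hence \eqref{eq:xi} and \eqref{eq:res} can be multiplied by it.

\subsection{The unknowns of the recursion}
Let $n\ge1$ and $2g-2+n>0$. For any $\mu\in(2\ZZ)^n$ put $|\mu|=\sum m_i$ and $k=g-1-|\mu|/2$. If $k\ge0$, let $B_g(\mu)$ be the compactified stratum of signature $(\mu,2^k)$, and let $f\colon B_g(\mu)\to\Mbar_{g,n}$ forget the differential and the last $k$ points. We define
\[
H_g(\mu)=\frac1{k!}f_*[B_g(\mu)]^{\spin},\qquad
S_g(\mu)=\frac1{k!}f_*\frac{[B_g(\mu)]^{\spin}}{1+\xi}.
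\]
Both are zero if $k<0$. For $k=0$ we have $H_g(\mu)=[\Hbar_g(\mu)]^{\spin}$. We write $\mu\ge0$ if no entry is negative. With $N=3g-3+n$,
\begin{equation}\label{eq:dim}
\dim B_g(\mu)=\begin{cases}N-|\mu|/2&\text{if }\mu\ge0,\\ N-1-|\mu|/2&\text{otherwise.}\end{cases}
\end{equation}
In genus zero every sign is $+1$. So $H_0(\mu)=1$ if $k=0$, and $H_0(\mu)=0$ otherwise.

\section{Prong-matchings and signs}

In this section we read off the sign along $D_\Delta$ from the limit spin curve.

\begin{prop}\label{prop:prong}
Let $B$ be of even type, $\Delta\in\LG_1(B)$ and $j\ge0$. If some $\kappa_e$ is even, then $p_*(\xi^j[D_\Delta]^{\spin})=0$. Otherwise both levels are of even type, and
\begin{equation}\label{eq:prong}
p_*\big(\xi^j[D_\Delta]^{\spin}\big)=\frac{\prod_e\kappa_e}{\ell_\Delta|\Aut(\Delta)|}\,
\zeta_{\Delta*}\Big(p_*\big(\xi^j[B^\top]^{\spin}\big)\times p_*[B^\bot]^{\spin}\Big).
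\end{equation}
\end{prop}

\begin{proof}
By (M2) and (M3) it suffices to count prong-matchings with signs. In the family $\omega_t$, let $s$ be the canonical meromorphic section of $L=\cO(\frac12\divisor\omega_t)$, so that $s^2=\omega_t$. We adjoin $\sqrt t$ and extend $L$ over $t=0$. Away from the marked points, we take as generators $s$ along the top level, $t^{-\ell_\Delta/2}s$ along the bottom level, and $x_e^{-\kappa_e/2}s$ at the node $e$. The square of each generates the relative dualising sheaf, so this is the limit spin curve. It induces $\cO(\lceil\frac12\divisor\eta_v\rceil)$ on the component $v$.

If $\kappa_e$ is odd, the last generator involves $\sqrt{x_e}$. Then $e$ is an orbifold node and imposes no gluing condition on sections. If $\kappa_e$ is even, then $e$ is ordinary and the gluing is
\[
x_e^{-\kappa_e/2}s=\rho_e^{\kappa_e/2}\cdot y_e^{\kappa_e/2}\,t^{-\ell_\Delta/2}s,\qquad \rho_e^{\kappa_e/2}=\pm1.
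\]
In this case, multiplying $\rho_e$ by a primitive $\kappa_e$-th root of unity reverses the sign by (S3), so the signed count is zero. If all $\kappa_e$ are odd, then by (S2) the sign of every prong-matching is the product of the signs of the levels.
\end{proof}

\section{Sections of spin structures with one pole}

The goal of this section is the following identity, which starts the recursion. The sum runs over the stable graphs $T$ of $\Mbar_{g,n}$ that are trees, and $v_1$ is the vertex carrying the first leg.

\begin{prop}\label{prop:tree}
We have
\[
\sum_T\frac{1}{|\Aut(T)|}\,\zeta_{T*}\Big(\big(S_{g_{v_1}}(0)+S_{g_{v_1}}(-2e_1)\big)\times\prod_{v\ne v_1}S_{g_v}(0)\Big)
=\frac{2^g\,\Lambda(2)}{(1-\psi_1)\,\Lambda(1)}.
\]
\end{prop}

\subsection{The signed Chern class}

\begin{lm}\label{lm:chiodo}
We have $\epsilon_*\big(c(-R\pi_*L)\,[\cS]^{\spin}\big)=2^{g-1}\Lambda(1)/\Lambda(\frac12)$.
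\end{lm}

\begin{proof}
Let $d\ge1$. The boundary term in Mumford's formula is half the pushforward of $\sum_{a+b=d-1}(-\psi)^a(\psi')^b$ from the stack of curves with a chosen branch at a node. Write its pullback to $\cS$ as $\beta_d^{\rm orb}+\beta_d^{\rm ord}$ according to the type of the node, and put $\alpha_d=\kappa_d-\sum_i\psi_i^d+\beta_d^{\rm orb}$. In terms of the Bernoulli polynomials $\mathsf B_m$, the Grothendieck--Riemann--Roch formulas of \cite{Mum83} and \cite[Theorem~1.1.1]{Chi08} read
\begin{align*}
(d+1)!\,\ch_d(\EE)&=\mathsf B_{d+1}(0)\,\alpha_d+\mathsf B_{d+1}(0)\,\beta_d^{\rm ord},\\
(d+1)!\,\ch_d(R\pi_*L)&=\mathsf B_{d+1}(\tfrac12)\,\alpha_d+\mathsf B_{d+1}(0)\,\beta_d^{\rm ord}.
\end{align*}
Since $\mathsf B_{d+1}(\frac12)=(2^{-d}-1)\mathsf B_{d+1}(0)$, the class $\ch_d(-R\pi_*L)$ equals $(1-2^{-d})\ch_d(\EE)$ up to a multiple of $\beta_d^{\rm ord}$. Therefore
\[
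c(-R\pi_*L)=\Lambda(1)/\Lambda(\tfrac12)+\iota_*\gamma .
\]
Here $\iota\colon\mathcal R\to\cS$ is the stack of spin curves with a chosen branch at an ordinary node, and $\gamma$ is a polynomial in $\psi$, $\psi'$ and the Chern characters of $\EE$ and $R\pi_*L$.

Negating the gluing is an involution of $\mathcal R$ over $\Mbar_{g,n}$. It fixes $\gamma$, because by the normalisation sequence the $K$-class of $R\pi_*L$ does not depend on the gluing. It reverses the sign by (S3). So $\iota_*\gamma$ has signed pushforward zero, and (S1) finishes the proof.
\end{proof}

\subsection{The components of the cone}
Let $X\to\cS$ be the cone of triples $(C,L,s)$ with $s\in H^0(L(p_1))$. Squaring is a proper quasi-finite map from $X$ to the vector bundle $\EE'=\pi_*\omega(2p_1)$ over $\Mbar_{g,n}$. Represent $R\pi_*L(p_1)$ by a map of vector bundles $A\to A'$. Then $\operatorname{rk}A-\operatorname{rk}A'=1$, and $X$ is the zero scheme of a section of $A'$ on the total space of $A$. So every component of $X$ has dimension at least $N+1$.

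\begin{lm}\label{lm:cone}
The cone $X$ has pure dimension $N+1$ and is generically reduced. A dense open subset consists of the triples for which the dual graph is a tree, $s^2$ has type $(0,\dots,0,2^{g_v-1})$ on each vertex $v\ne v_1$, and on $v=v_1$ it has either this type or $(-2,0,\dots,0,2^{g_v})$.
\end{lm}

\begin{proof}
\emph{Dimension.} We stratify $X$ by the dual graph, with edge set $E$, and by the orders of the zeros and poles of $\eta=s^2$ on the components. Suppose $\eta_v\ne0$, with poles of total order $P_v$. Its zeros away from the nodes and markings have even order, so there are at most $g_v-1+P_v/2$ of them. Hence the stratum containing $\eta_v$ has dimension at most
\[
\dim\mathcal M_{g_v,n_v}+P_v/2\quad\text{if }P_v>0,\qquad\qquad \dim\mathcal M_{g_v,n_v}+1\quad\text{if }P_v=0.
\]
Equality requires all zeros to be double and away from the nodes and markings.

Let $E'\subset E$ be the set of nodes at which $\eta$ has simple poles. Let $W$ be the set of vertices on which $\eta$ is nonzero and holomorphic, together with $v_1$ if $p_1$ is a pole, necessarily double. Summing over the vertices, our piece of $X$ has dimension at most
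\[
N-|E|+|E'|+|W|.
\]
Contracting $E'$ gives a connected graph with $|E|-|E'|$ edges in which the vertices of $W$ remain distinct. So the bound is at most $N+1$. Equality forces the contracted graph to be a tree each of whose vertices contains an element of $W$.

If equality holds and $E'\ne\emptyset$, it follows that $p_1$ is a pole and that $v_1$ meets an edge of $E'$. Then the residue at $p_1$ is a period coordinate on the stratum of $\eta_{v_1}$. It vanishes by the residue theorem on $C$, so the dimension drops. Thus the pieces of dimension $N+1$ are among those in the statement. Conversely, by (S2), all differentials listed there are squares, and they form families of dimension $N+1$.

\emph{Reducedness.} We work in the completed local ring of $X$ at such a point. At a node we expand
\[
s=\sum_{j\ge0}\big(a_ju^{2j+1}+b_jv^{2j+1}\big)\sqrt{du/u},\qquad uv=\tau,
\]
where $a_0$ and $b_0$ are units. The constant term of $s^2/(du/u)$ is $2\sum_j a_jb_j\tau^{2j+1}$, a unit times $\tau$. Up to a scalar, this constant term is the period along the vanishing cycle, which is a function on the smooth stack $\epsilon^*\EE'$. The function vanishes identically there, since on a smooth curve the cycle bounds a subsurface without poles. Hence $\tau=0$ on $X$.

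Similarly, write $s=(az^{-1}+b+\cdots)\sqrt{dz}$ at $p_1$. The residue $2ab$ of $s^2$ vanishes on $X$. If $s$ has no pole at our point, then $b$ is a unit, so $a=0$ on $X$.

Thus the nodes and the order at $p_1$ persist scheme-theoretically near our point. The zeros of the $s_v$ are simple, so they can be labelled \'etale locally. The pair $(L_v,s_v)$ is recovered from $\eta_v$ as $\cO(\frac12\divisor\eta_v)$ with its canonical section. Hence $X$ is \'etale locally a product of strata, and so it is smooth at our point.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:tree}}
For a cone $Q$ with signs, let $\Seg(Q)$ be the pushforward of $\sum_jc_1(\cO(1))^j[\PP Q]^{\spin}$ to the moduli space of curves. This total Segre class is multiplicative for products of cones \cite[Examples~4.1.2 and~4.2.5]{Ful98}. We compute it in two ways for the image $Q\subset\EE'$ of $X$. Squaring has degree one on each component of $X$, because by (S2) the automorphisms of the spin curve act simply transitively on the square roots of $\eta$.

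By Lemma~\ref{lm:cone}, $[\PP X]$ is the top Chern class of $A'(1)$ on $\PP A$. Since $L(p_1)|_{p_1}$ has first Chern class $-\psi_1/2$, Lemma~\ref{lm:chiodo} gives
\[
\Seg(X)=\epsilon_*\big(c(A'-A)[\cS]^{\spin}\big)=\frac{2^{g-1}\Lambda(1)}{(1-\psi_1/2)\,\Lambda(\frac12)}.
\]
Squaring doubles the weight of the scaling action. So $\PP X\to\PP Q$ has degree $\frac12$ and pulls $\cO(1)$ back to $\cO(2)$. Hence $\Seg(Q)$ is obtained by multiplying the degree $j$ part of $\Seg(X)$ by $2^{j+1}$. This is the right-hand side of the proposition.

For $\mu\in\{0,-2e_1\}$ let $Q_g(\mu)\subset\EE'$ be the closure of the differentials of type $(\mu,2^k)$ on smooth curves. By Lemma~\ref{lm:cone} and (S2), $[Q]^{\spin}$ is the sum over all trees, with weights $1/|\Aut(T)|$, of the clutched products of the cycles $[Q_{g_v}(0)]^{\spin}$, where $[Q_{g_{v_1}}(-2e_1)]^{\spin}$ is added at $v_1$. It remains to see that $\Seg(Q_g(\mu))=S_g(\mu)$.

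Consider a point of $B_g(\mu)$ and a component that $f$ contracts. It is rational, and at most two of its special points lead to positive genus or to one of $p_1,\dots,p_n$. There is another special point, and at every such point the differential has a zero of order at least $2$. If the component were on the top level, its poles could only be $p_1$ and horizontal nodes, of total order at most $3$. This is impossible, as the orders add up to $-2$. So the top-level differential descends to a nonzero section of $\omega(2p_1)$ on the stabilised curve. We obtain a morphism $B_g(\mu)\to\PP Q_g(\mu)$ of degree $k!$ under which $\cO(-1)$ pulls back to $\cO(-1)$, as required. \qed

\section{Preparations for the recursion}

\subsection{Forgetting double zeros}\label{sec:forget}
Let $B$ be a generalised stratum of even type. We declare some legs of order $2$ to be \emph{free}, in such a way that each component keeps at least one leg and remains stable when the free legs are forgotten. Let $f\colon B\to\prod_\nu\Mbar_{g_\nu,n_\nu}$ be the resulting map. The \emph{size} of $B$ is the largest dimension of a factor. For example, $B_g(\mu)$ with its last $k$ legs free has size $3g-3+n$.

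Let $i$ be a leg that is not free. The class $\psi_i-f^*\psi_i$ is the pullback of the sum of the boundary divisors where $i$ and some free legs split off on a rational curve. Such a node is never horizontal, since all legs have even order. So (M1) and \eqref{eq:xi} give
\begin{equation}\label{eq:collide}
(m_i+1)f^*\psi_i-\xi=\sum_{\Delta\in\LG_1(B)}w_i(\Delta)[D_\Delta],\qquad
w_i(\Delta)=\ell_\Delta\Big(\varepsilon_i-(m_i+1)\sum_e\frac1{\kappa_e}\Big).
\end{equation}
Here $\varepsilon_i$ is $1$ if $i$ is on the bottom level and $0$ otherwise. The inner sum is over the edges that cut off a genus zero subgraph whose only non-free leg is $i$.

A \emph{tail} of $\Delta$ is a rational vertex with one edge and only free legs. It has exactly one pole and lies on the bottom level.

\begin{lm}\label{lm:tail}
\begin{itemize}
\item[(a)] If the bottom level of $\Delta$ has several vertices, one of which has exactly one pole, then $f_*(\xi^j[D_\Delta]^{\spin})=0$ for all $j$.
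\item[(b)] After multiplying by $\xi^j$ and the sign and applying $f_*$, graphs with a tail contribute nothing to \eqref{eq:res} or \eqref{eq:collide}.
\end{itemize}
\end{lm}

\begin{proof}
(a) A single pole has residue zero, so that vertex can be rescaled separately without violating a residue condition. Thus $p$ has positive-dimensional fibres on $B^\bot$, and we apply Proposition~\ref{prop:prong}.

(b) By (a) we may assume that the tail is the whole bottom level. Then $w_i(\Delta)=0$. Also, the top level has the same components, poles and residue conditions as the ambient stratum, so $\Delta$ does not occur in \eqref{eq:res}.
\end{proof}

Now let $\Delta$ have no tail. A vertex that becomes unstable when the free legs are forgotten is then rational with exactly two other special points. We call it a \emph{bridge}. Contracting the bridges gives a stable graph $\Delta^{\rm st}$ and does not change the other vertices. On the two levels we use the same free legs as on $B$, except that we keep one of them on each bridge. A bridge then contributes the factor $\Mbar_{0,3}$, which is a point. Hence \eqref{eq:prong} remains true with $f$ and $\zeta_{\Delta^{\rm st}}$ in place of $p$ and $\zeta_\Delta$.

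The sizes of $B^\top$ and $B^\bot$ are at most that of $B$. They are strictly smaller if $B=B_g(\mu)$ and $\Delta^{\rm st}$ has an edge.

\subsection{Removing residue conditions}

\begin{prop}\label{prop:reduce}
Suppose that the classes $H_g(\mu)$ with $3g-3+n\le N$ are computable. Then so are the classes $f_*(\xi^j[B]^{\spin})$, for all $j\ge0$ and all $B$ of even type and size at most $N$.
\end{prop}

\begin{proof}
Let $\chi$ be the sum of $2g_\nu-2+\#\{\text{all legs}\}$ over the components, and let $r$ be the number of residue conditions. We use lexicographic induction on $(\chi,r,j)$. Both levels of a two-level graph have smaller $\chi$. So by Lemma~\ref{lm:tail}(b) and Proposition~\ref{prop:prong}, the boundary terms of \eqref{eq:res} and \eqref{eq:collide} give computable classes.

If $r>0$, we either drop a redundant condition or apply \eqref{eq:res}, which lowers $r$. If $r=0$ and $j>0$, then \eqref{eq:collide} and the projection formula lower $j$. Finally let $r=j=0$. If the curves have several components, these can be rescaled separately, so $f_*[B]^{\spin}=0$. Otherwise $f_*[B]^{\spin}$ is some $k!\,H_g(\mu)$.
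\end{proof}

\subsection{Collisions with a marked point}
Fix $g,n\ge1$ and put $N=3g-3+n$. We write $\equiv$ for equality up to \emph{lower terms}. By this we mean an explicitly given linear combination of clutching pushforwards of products of classes $f_*(\xi^j[B]^{\spin})$ of size less than $N$, possibly multiplied by $\psi$-classes.

\begin{prop}\label{prop:collide}
\begin{itemize}
\item[(a)] If $\mu\ge0$, then
\[
\big(1+(m_i+1)\psi_i\big)S_g(\mu)\equiv H_g(\mu)+2S_g(\mu+2e_i).
\]
\item[(b)] We have
\[
(1-\psi_1)S_g(-2e_1)\equiv H_g(-2e_1)+2S_g(2e_1).
\]
\item[(c)] If $m_i\ge0>m_l$, then there are computable rational numbers $a_{\mu'}$ with
\[
\big((m_i+1)\psi_i-(m_l+1)\psi_l\big)H_g(\mu)\equiv 2H_g(\mu+2e_i)-2H_g(\mu+2e_l)+\sum_{\mu'\ge0}a_{\mu'}H_g(\mu').
\]
The term $2H_g(\mu+2e_l)$ is omitted if $\mu+2e_l\ge0$.
\end{itemize}
\end{prop}

\begin{proof}
We work on $B=B_g(\mu)$, with $\mu=-2e_1$ and $i=1$ in (b). For (a) and (b) we multiply \eqref{eq:collide} by $(1+\xi)^{-1}[B]^{\spin}/k!$ and apply $f_*$. The left-hand side becomes $(1+(m_i+1)\psi_i)S_g(\mu)-H_g(\mu)$. For (c) we subtract \eqref{eq:collide} for $l$ from \eqref{eq:collide} for $i$, multiply by $[B]^{\spin}/k!$ and apply $f_*$.

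By Section~\ref{sec:forget}, graphs with a tail contribute zero, and graphs for which $\Delta^{\rm st}$ has an edge give lower terms. Each remaining graph consists of one vertex of genus $g$ and of chains of bridges leading from it to some of the legs $1,\dots,n$. Let $r\ge1$ be the number of free legs on bridges.

\emph{Parts (a) and (b).} A bridge has a double zero, so its poles have total order at least $4$. Hence it has a pole at a node and lies on the bottom level. Every chain is therefore a single bridge. If $w_i(\Delta)\ne0$, then $i$ lies on a bridge. Any other bridge would have exactly one pole, so by Lemma~\ref{lm:tail}(a) we may assume that there is none. Since $f$ maps $B^\bot$ to a point, we may also assume $\dim B^\bot=0$.

In (a) we have $\dim B^\bot=r-1$, so $r=1$ and $B^\bot$ is a point. Here $\kappa=m_i+3$ and $w_i=(m_i+3)-(m_i+1)=2$. There are $k$ such graphs, each with top level $B_g(\mu+2e_i)$. Together they give $2S_g(\mu+2e_i)$.

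In (b) the top vertex has no pole, so the residues on the bridge vanish and $\dim B^\bot=r-2$. Thus $r=2$. With $p_1=0$ and the node at $\infty$, the bridge carries
\[
(z-a)^2(z-b)^2\,dz/z^2,\qquad ab\ne0.
\]
Its residue is $-2ab(a+b)$, so $B^\bot$ is the single point $a=-b$. Here $\kappa=3$ and $w_1=3+1=4$. There are $\binom k2$ such graphs, each with top level $B_g(2e_1)$. Together they give $4\binom k2\frac{(k-2)!}{k!}S_g(2e_1)=2S_g(2e_1)$.

\emph{Part (c).} Let $(\mu',2^{k-r})$ be the signature of the genus $g$ vertex. If $\mu'\ge0$, this vertex is on the top level. The term vanishes if there is a second top vertex, which could be rescaled separately. Otherwise it is an explicit multiple of $H_g(\mu')$ times the number $f_*[B^\bot]$. This number is computable by Proposition~\ref{prop:reduce}, as $B^\bot$ has size $0$.

Now suppose that $\mu'$ has a negative entry. Then $f(D_\Delta)\subset f(B_g(\mu'))$, and $\dim B_g(\mu')=\dim B-r$ by \eqref{eq:dim}. So only $r=1$ contributes. In that case there is one bridge, carrying a free leg and a leg $h$, and $\mu'=\mu+2e_h$. There is no residue condition, because the top vertex has a pole. The $k$ graphs of this shape together give $(w_i-w_l)H_g(\mu+2e_h)$.

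If $m_h\ge-2$, the bridge is on the bottom level, $w_h=2$, and the other legs have $w=0$. If $m_h\le-4$, it is on the top level, $w_h=-m_h-1$, and the other legs have $w=\kappa=-m_h-3$. In both cases $w_i-w_l$ equals $2$ for $h=i$, equals $-2$ for $h=l$, and vanishes otherwise.
\end{proof}

\section{The algorithm}

\subsection{The recursion and its correctness}

\begin{alg}\label{alg:main}
Let $g,n\ge1$. The classes $H_g(\mu)$, $\mu\in(2\ZZ)^n$, are obtained as follows. All lower terms are evaluated by Proposition~\ref{prop:reduce}.
\begin{description}
\item[Step 1] Set $H_g(0)=-2^{g-1}(2^g-1)$ and $H_g(-2e_l)=2^{g-1}(2^g+1)$ for every $l$. Set $H_g(\mu)=0$ if $|\mu|\le-4$.
\item[Step 2] Compute $S_g(0)$ from
\begin{equation}\label{eq:start}
2S_g(0)\equiv 2^g\Lambda(2)/\Lambda(1)-2^{2g}.
\end{equation}
\item[Step 3] For $\mu\ge0$, compute $S_g(\mu)$ by induction on $|\mu|$ from Proposition~\ref{prop:collide}(a). The class $H_g(\mu)$ is its part of degree $|\mu|/2$.
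\item[Step 4] If $m_i>0>m_l$, apply Proposition~\ref{prop:collide}(c) to $\mu-2e_i$ and solve for $H_g(\mu)$.
\end{description}
\end{alg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that all $H_g(\mu)$ are computable, by induction on $N=3g-3+n$. Genus zero is known, and this covers $N=0$. Let $g\ge1$. Lower terms are computable by induction and Proposition~\ref{prop:reduce}.

The vanishing in Step~1 follows from \eqref{eq:dim}. By Lemma~\ref{lm:cone}, on a general pointed curve each theta characteristic has $h^0(L(p_1))=1$, and the square of the section has type $(0,\dots,0,2^{g-1})$ or $(-2,0,\dots,0,2^g)$. The first case occurs exactly when $L$ is odd. So (S1) gives the other values in Step~1.

In Proposition~\ref{prop:tree}, every tree with an edge gives a lower term. This is the first of the following relations. The second is Proposition~\ref{prop:collide}(a) for $\mu=0$ and $i=1$, minus Proposition~\ref{prop:collide}(b).
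\begin{align*}
(1-\psi_1)S_g(0)+(1-\psi_1)S_g(-2e_1)&\equiv2^g\Lambda(2)/\Lambda(1),\\
(1+\psi_1)S_g(0)-(1-\psi_1)S_g(-2e_1)&\equiv H_g(0)-H_g(-2e_1)=-2^{2g}.
\end{align*}
Their sum is \eqref{eq:start}. Step~3 then gives $H_g(\mu)$ for every $\mu\ge0$.

Step~4 expresses $H_g(\mu)$ through classes from Step~3, lower terms, $H_g(\mu-2e_i)$ and $H_g(\mu-2e_i+2e_l)$. In the last two vectors the sum of the positive entries is smaller than in $\mu$. Vectors without positive entries are covered by Step~1. So the recursion terminates, and the case $|\mu|=2g-2$ is the theorem.
\end{proof}

\subsection{Signatures with paired simple poles}
The following argument reads the clutching pullback formula of \cite{Won22} in the opposite direction. It is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
Let $B$ be a generalised stratum of even type without free legs, and let $G$ be a stable graph for the underlying curves. Let $B_G$ be the stack of points of $B$ with a lift to $\Mbar_G$ such that the edges of $G$ are horizontal nodes. By (M1) it is smooth of dimension $\dim B-|E(G)|$. Let $h(B,G)$ be the pushforward of $[B_G]^{\spin}$ to $\Mbar_G$. The class we want is $h(B_{g+t}(\mu),G)$, where $G$ is one vertex with $t$ loops.

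We compute all $h(B,G)$ by induction on $|E(G)|$. The case without edges is Proposition~\ref{prop:reduce}, whose hypothesis now holds for every $N$. Let $G_0$ be obtained by contracting an edge $e$ of $G$. The pullback of $h(B,G_0)$ to $\Mbar_G$ is computable. It is the signed pushforward of the divisor cut out on $B_{G_0}$ by the smoothing parameter of $e$.

By (M1), this divisor contains $B_G$ with multiplicity one. On its other components $e$ is an edge of some $\Delta\in\LG_1(B)$, the multiplicity is $\ell_\Delta/\kappa_e$, and the edges of $G_0$ form graphs $G^\top$ and $G^\bot$ within the two levels. The signed count of prong-matchings in Proposition~\ref{prop:prong} persists when the levels acquire horizontal nodes, since the sign is locally constant. So each such term is zero or an explicit multiple of a clutching pushforward of $h(B^\top,G^\top)\times h(B^\bot,G^\bot)$. These are computable by induction, and subtracting them leaves $h(B,G)$.
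\end{proof}

\appendix
\section{Examples}

The following hand computations check the constants.

\begin{exa}
Let $(g,n)=(2,1)$, so that $H_2(0)=-6$ and $H_2(-2)=10$. Let $x$ and $y$ be the degree one parts of $S_2(0)$ and $S_2(-2)$. In degree one, Proposition~\ref{prop:tree} and Proposition~\ref{prop:collide}(a),(b) read
\[
x+y-2\delta_1=4\lambda_1+4\psi_1,\qquad x-6\psi_1=2H_2(2)-3\delta_1,\qquad y-10\psi_1=2H_2(2)+\delta_1.
\]
Each lower term comes from a graph with two elliptic vertices, one of which is holomorphic and has sign $-1$. The other vertex contributes $3-1$ in the first equation and $3$ in the second. In the third it has type $(-2,-2,2,2)$ with zero residues. A general two-pointed elliptic curve carries one such differential up to scale, and it is odd. Solving gives
\[
[\Hbar_2(2)]^{\spin}=-(3\psi_1-\lambda_1-\delta_1).
\]
This is minus the class of the Weierstrass divisor, as it must be, since $\mathcal H_2(2)$ is odd.
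\end{exa}

\begin{exa}
Let $(g,n)=(1,2)$, where $\psi_1=\psi_2$. Counting theta characteristics gives $H_1(0,-2)=3$ and $H_1(2,-4)=3-1=2$. For these two vectors the lower terms and the numbers $a_{\mu'}$ in Proposition~\ref{prop:collide}(c) vanish, so
\[
6\psi_1=2H_1(2,-2),\qquad 12\psi_1=2H_1(4,-4)-2H_1(2,-2).
\]
Hence $[\Hbar_1(2,-2)]^{\spin}=3\psi_1$ and $[\Hbar_1(4,-4)]^{\spin}=9\psi_1$, in agreement with \cite[Appendix~A]{Won22}.
\end{exa}

\begin{thebibliography}{BCGGM19}

\bibitem[AC98]{AC98} E.~Arbarello and M.~Cornalba, \emph{Calculating cohomology groups of moduli spaces of curves via algebraic geometry}, Publ. Math. IH\'ES 88 (1998).

\bibitem[AJ03]{AJ03} D.~Abramovich and T.~Jarvis, \emph{Moduli of twisted spin curves}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[BCGGM]{BCGGM} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{The moduli space of multi-scale differentials}, arXiv:1910.13492.

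\bibitem[BCGGM19]{BCGGM19} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019).

\bibitem[BHPSS23]{BHPSS23} Y.~Bae, D.~Holmes, R.~Pandharipande, J.~Schmitt and R.~Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. 230 (2023).

\bibitem[Boi15]{Boi15} C.~Boissy, \emph{Connected components of the strata of the moduli space of meromorphic differentials}, Comment. Math. Helv. 90 (2015).

\bibitem[BSSZ15]{BSSZ15} A.~Buryak, S.~Shadrin, L.~Spitz and D.~Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015).

\bibitem[Chi08]{Chi08} A.~Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem[CMZ20]{CMZ20} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{diffstrata -- a Sage package for calculations in the tautological ring of the moduli space of Abelian differentials}, arXiv:2006.12815.

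\bibitem[CMZ22]{CMZ22} M.~Costantini, M.~M\"oller and J.~Zachhuber, \emph{The Chern classes and the Euler characteristic of the moduli spaces of Abelian differentials}, Forum Math. Pi 10 (2022).

\bibitem[Cor89]{Cor89} M.~Cornalba, \emph{Moduli of curves and theta-characteristics}, in: Lectures on Riemann surfaces (Trieste, 1987), World Scientific, 1989.

\bibitem[CSS21]{CSS21} M.~Costantini, A.~Sauvaget and J.~Schmitt, \emph{Integrals of $\psi$-classes on twisted double ramification cycles and spaces of differentials}, arXiv:2112.04238.

\bibitem[FP18]{FP18} G.~Farkas and R.~Pandharipande, \emph{The moduli space of twisted canonical divisors}, J. Inst. Math. Jussieu 17 (2018).

\bibitem[Ful98]{Ful98} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GKL21]{GKL21} A.~Giacchetto, R.~Kramer and D.~Lewa\'nski, \emph{A new spin on Hurwitz theory and ELSV via theta characteristics}, arXiv:2104.05697.

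\bibitem[GP03]{GP03} T.~Graber and R.~Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem[HPS25]{HPS25} D.~Holmes, G.~Politopoulos and A.~Sauvaget, \emph{DR cycles and strata of differentials with spin parity}, arXiv:2509.03650.

\bibitem[HS21]{HS21} D.~Holmes and J.~Schmitt, \emph{Infinitesimal structure of the pluricanonical double ramification locus}, Compos. Math. 157 (2021).

\bibitem[Joh80]{Joh80} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. (2) 22 (1980).

\bibitem[KZ03]{KZ03} M.~Kontsevich and A.~Zorich, \emph{Connected components of the moduli spaces of Abelian differentials with prescribed singularities}, Invent. Math. 153 (2003).

\bibitem[Mum83]{Mum83} D.~Mumford, \emph{Towards an enumerative geometry of the moduli space of curves}, in: Arithmetic and geometry~II, Birkh\"auser, 1983.

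\bibitem[Pol06]{Pol06} A.~Polishchuk, \emph{Moduli spaces of curves with effective $r$-spin structures}, Contemp. Math. 403 (2006).

\bibitem[Sau19]{Sau19} A.~Sauvaget, \emph{Cohomology classes of strata of differentials}, Geom. Topol. 23 (2019).

\bibitem[Sch18]{Sch18} J.~Schmitt, \emph{Dimension theory of the moduli space of twisted $k$-differentials}, Doc. Math. 23 (2018).

\bibitem[Won22]{Won22} Y.~M.~Wong, \emph{An algorithm to compute the fundamental classes of spin components of strata of differentials}, arXiv:2211.16061.

\end{thebibliography}
\end{document}
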